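# Reed–Solomon codes over prime fields meet the cut-set bound up to a constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Con and Tamo showed that Reed–Solomon codes of dimension 2 over large prime fields can be repaired at asymptotically the cut-set bound from any set of helpers. Higher dimensions remained open. We settle all dimensions. For every prime $p\ge n$ we construct Reed–Solomon codes of length $n$ in which any $h$ nodes can be repaired from any $d$ others, within a number of bits of the cut-set bound that does not depend on $p$. The construction reduces the Ye–Barg array code modulo a prime. We also characterize the families of linear MDS codes over prime fields that approach the bound. Finally, for Reed–Solomon codes of dimension at least 3, we determine the optimal additive constant for single-node repair up to a polynomial factor.

## 1. Introduction

### 1.1 The problem

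Logarithms are to base 2. Let $\mathcal C$ be a linear $[n,k]$ MDS code over a prime field $\mathbb F_p$. The main example is the Reed–Solomon (RS) code $\{(f(\alpha_1),\dots,f(\alpha_n)):\deg f<k\}$ with distinct points $\alpha_j$.

A *repair scheme* for node $i$ from a set $D$ of $d\ge k$ other nodes consists of arbitrary maps $\mu_j:\mathbb F_p\to[M_j]$, $j\in D$, such that the messages $\mu_j(c_j)$ determine $c_i$ for every $c\in\mathcal C$. Its bandwidth is $\sum_j\log M_j$. Put
$$s=d-k+1.$$
The cut-set bound [5] says that the bandwidth is at least $(d/s)\log p$. Define the *excess*
$$\operatorname{ex}(i,D)=(\text{minimum bandwidth})-\tfrac ds\log p,\qquad \operatorname{ex}_d(\mathcal C)=\max_{i,\ |D|=d}\operatorname{ex}(i,D).$$
Following [4], we fix $n,k,d$, let $p\to\infty$, and call a family of codes *asymptotically MSR* (minimum storage regenerating) if $\operatorname{ex}_d=o(\log p)$.

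A linear message over $\mathbb F_p$ is either constant or the whole symbol, so linear repair costs $k\log p$ bits. Guruswami and Wootters [9] asked how much better nonlinear repair can be.

### 1.2 Previous results

Ye and Barg [16] constructed explicit array codes meeting the cut-set bound for all parameters. Tamo, Ye and Barg [14] did the same for RS codes over extension fields of very large degree. Li [10] and Fang, Qiu, Xia and Fu [6] recently determined the minimum extension degree in a wide range of parameters. These constructions do not apply to prime fields.

Over prime fields the best results are those of Con and Tamo [4]:

* For $k=2$, a $1-\varepsilon$ fraction of RS codes have $\operatorname{ex}_d=O_{n,\varepsilon}(1)$.
* For $k<d\le n/2$, there is an RS code whose nodes split into two halves, such that each node has bounded excess when all its helpers lie in the other half. They also give special helper sets for full-length codes.
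* With equal message lengths, each helper must exceed the cut-set bound by $\Omega((\log k)/s)$ bits.

Sun [13] proved lower bounds for $[4,2]$ codes that depend on the cross-ratio. The schemes of [3] concern long low-rate codes and do not approach the cut-set bound. To my knowledge, no asymptotically MSR family of RS codes over prime fields was known for any $3\le k<d$.

### 1.3 New results

**Theorem 1 (construction).** Let $n,m\ge2$ and let $p\ge n$ be prime. There are distinct $\alpha_1,\dots,\alpha_n\in\mathbb F_p$ with the following property.

Let $1\le k\le d$ and $h\ge1$ be such that $d-k+1,\dots,d-k+h$ all divide $m$. Let $F\subset N\subseteq[n]$ with $|F|=h$ and $|N|=\nu\ge d+h$. Then there are maps $\mu_j$, $j\in N\setminus F$, each with output length at most
$$\frac{h}{d-k+h}\Big(\log p+O(\nu m^{\nu+1}\log n)\Big)\ \text{bits},$$
such that any $d$ of the values $\mu_j(c_j)$ determine $(c_i)_{i\in F}$, for every word $c$ of the $[n,k]$ RS code on these points. The implied constant is absolute.

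The factor $h/(d-k+h)$ is the cut-set bound for $h$ failures [2]. With $m=\operatorname{lcm}(1,\dots,n)$ and $N=[n]$, one set of points is therefore optimal up to $O_n(1)$ bits for all $k,h,d$ and all helper sets. The scheme also tolerates $e$ corrupted messages among $d+2e$, because two codewords consistent with what was received share at least $d$ messages.

Our second result decides which codes approach the bound. Let $2\le k<d<n$ and fix $i$ and $D$. Write $D=U\sqcup T$ with $|U|=k-1$ and $|T|=s$, and choose $u_0\in U$, $t_0\in T$. By the MDS property, each $c_t$ is a combination of $c_i$ and the $c_u$ with nonzero coefficients. Rescaling coordinates does not change bandwidth, and brings these relations to the unique form
$$c_t=b_tc_i+\sum_{u\in U}g_{tu}c_u\quad(t\in T),\qquad g_{tu_0}=g_{t_0u}=b_{t_0}=1.\tag{1}$$

**Theorem 2 (characterization).** Suppose a linear $[n,k]$ MDS code over $\mathbb F_p$ is given for each $p$ in an infinite set of primes. The following are equivalent.

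1. $\operatorname{ex}(i,D)=o(\log p)$.
2. For every fixed tuple $(P_t)_{t\in T}$ of integer polynomials in $g=(g_{tu})$, and all but finitely many $p$: if $\sum_tP_t(g)b_t=0$ in $\mathbb F_p$, then $P_t(g)=0$ for every $t$.

**Corollary 3.** Fix $2\le k<d<n$ and consider RS codes over $\mathbb F_p$.

* (a) For every $\varepsilon>0$, all but an $O_{n,\varepsilon}(1/p)$ fraction of evaluation vectors give $\operatorname{ex}_d\le\varepsilon\log p$.
* (b) The points $\alpha_j=2^{m^j}$, with $m=\lfloor(\log p)^{1/(n+1)}\rfloor$, give an asymptotically MSR family.
* (c) Fixed integer points, such as $1,\dots,n$, give $\operatorname{ex}(i,D)=\Omega(\log p)$ for every $i$ and $D$.

The constant in Theorem 1 is exponential. This is unavoidable.

**Theorem 4 (the additive constant).** There are absolute constants $\gamma,\gamma'>0$ with the following property. Let $3\le k<d<n$, and let $\operatorname{ex}^*(p)$ be the minimum of $\operatorname{ex}_d$ over $[n,k]$ RS codes over $\mathbb F_p$. Then
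$$\gamma s^{d-4}-1\ \le\ \liminf_{p\to\infty}\operatorname{ex}^*(p)\ \le\ \sup_{p\ge n}\operatorname{ex}^*(p)\ \le\ \gamma'd^2s^{d+1}\log n.$$
Moreover, for each fixed $C$, only an $O_{n,C}(1/p)$ fraction of evaluation vectors give $\operatorname{ex}_d\le C$.

Thus bounded excess, which is typical for $k=2$, is exceptional for every $k\ge3$.

### 1.4 Method and credits

Ye and Barg [16, Constructions 5 and 6] use parity checks $\sum_jA_j^tC_j=0$. The coordinates of each node $C_j$ are indexed by strings of $m$-ary digits. The matrix $A_j$ shifts the $j$th digit, and $A_j^m$ is a scalar. To repair node $i$, the helpers send a slice defined by the $i$th digit. Every other $A_j$ preserves this slice, while its shifts under $A_i$ cover all coordinates.

We take $A_j^m=a_jI$ with suitable integers $a_j$. The matrices then generate a number field, and reduction modulo $p$ turns them into evaluation points. Equivalently, the RS code embeds in a Ye–Barg code whose symbols lie in $\mathbb R/\mathbb Z$. The helpers send the Ye–Barg slice, rounded.

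Rounding a single multiple of a symbol is the device of [4]. The sufficiency half of Theorem 2 uses the monomial sets of interference alignment [2, 12]. Our converses replace by approximate subgroups the invariant subspaces used for linear repair in [14]. The use of cross-ratio fields follows the extension-field results of [10]; see also [6].

## 2. Proof of Theorem 1

For $x\in\mathbb F_p$, let $\{x/p\}\in[0,1)$ be the fractional part of $x/p$, and let $\|x\|$ be its distance to the nearest integer. Then $\|x+y\|\le\|x\|+\|y\|$, and $\|ax\|\le|a|\,\|x\|$ for $a\in\mathbb Z$.

For an integer $Q\ge1$ put $R_Q(x)=\lfloor Q\{x/p\}\rfloor$. This map takes at most $Q$ values, and
$$R_Q(x)=R_Q(y)\ \Longrightarrow\ \|x-y\|<1/Q.\tag{2}$$

### 2.1 The evaluation points

Put $\Theta=(2n)^4$. If $p\le\Theta^m$, take any distinct points and send whole symbols. This is within the stated bound, since $h/(d-k+h)\ge1/m$. From now on assume $p>\Theta^m$.

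Let $q_1,q_1',\dots,q_n,q_n'$ be the first $2n$ primes. Each is at most $(2n)^2$. Fix $j$, and let $e,e'\in[1,p-1]$ be discrete logarithms of $q_j,q_j'$ to a generator of $\mathbb F_p^*$. The coprime pair $(x,y)=(e',-e)/\gcd(e,e')$ satisfies $q_j^x(q_j')^y=1$ in $\mathbb F_p$.

Reduce $x,y$ modulo $m$ to $x_j,y_j\in[0,m)$ and put
$$a_j=q_j^{x_j}(q_j')^{y_j}\in\mathbb Z.$$
Then $\gcd(x_j,y_j,m)=1$, and $a_j$ is an $m$th power modulo $p$. Choose $\alpha_j\in\mathbb F_p$ with $\alpha_j^m=a_j$. The $a_j$ are distinct integers in $(1,\Theta^m]$, so the $\alpha_j$ are distinct.

Given $N$, put
$$\mathcal I=\{0,\dots,m-1\}^N,\qquad \ell=m^\nu,\qquad W=\Theta^{m\nu},\qquad \alpha^\omega=\prod_{j\in N}\alpha_j^{\omega_j}.$$

**Lemma 5.** If $x\in\mathbb F_p$ and $\|\alpha^\omega x\|<p^{-1/\ell}/(\ell W)$ for all $\omega\in\mathcal I$, then $x=0$.

*Proof.* We adapt the classical proof that bases of number fields are badly approximable. Let $\theta_j$ be the positive real $m$th root of $a_j$.

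Besicovitch's theorem [1] states that the products $\prod_q q^{e_q/m}$, over a finite set of primes and with integers $0\le e_q<m$, are linearly independent over $\mathbb Q$. The map $t\mapsto(tx_j,ty_j)$ is injective on $\mathbb Z/m$. Hence the $\theta^\omega$, $\omega\in\mathcal I$, are linearly independent. They form a $\mathbb Z$-basis of the ring $\mathcal O=\mathbb Z[\theta_j:j\in N]$, whose rational span is a field. The assignment $\theta_j\mapsto\alpha_j$ defines a ring homomorphism $\mathcal O\to\mathbb F_p$.

Suppose $x\ne0$. Define an additive map $\psi:\mathcal O\to\mathbb Z$ by letting $\psi(\theta^\omega)$ be the representative of $\alpha^\omega x$ of least absolute value. Consider the $\ell\times\ell$ integer matrix
$$\Psi=\big(\psi(\theta^\omega\theta^{\omega'})\big)_{\omega,\omega'\in\mathcal I}.$$
It is nonsingular, because $\psi$ extends to a nonzero linear functional on a field. Modulo $p$ its entries are $\alpha^\omega\alpha^{\omega'}x$, so it has rank one modulo $p$. Therefore $|\det\Psi|\ge p^{\ell-1}$.

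On the other hand, $\theta^\omega\theta^{\omega'}$ is a basis element times a positive integer at most $\prod_{j\in N}a_j\le W$. By hypothesis, every entry of $\Psi$ then has absolute value less than $p^{1-1/\ell}/\ell$. So $|\det\Psi|<p^{\ell-1}$, a contradiction. ∎

### 2.2 The messages

Relabel so that $F=\{1,\dots,h\}$, and put $s_i=d-k+i$. As in [16], use the set
$$\mathcal I_F=\{\omega\in\mathcal I:\ s_i\mid\omega_i\text{ for some }i\in F\}.$$
Since each $s_i$ divides $m$,
$$\frac{|\mathcal I_F|}{\ell}=1-\prod_{i=1}^h\frac{s_i-1}{s_i}=\frac h{d-k+h}.$$

Let $v_j=\prod_{u\in N\setminus\{j\}}(\alpha_j-\alpha_u)^{-1}$ and $Q=\lceil\nu2^\nu\ell W^2p^{1/\ell}\rceil$. Node $j$ sends
$$\mu_j(c_j)=\big(R_Q(\alpha^\omega v_jc_j)\big)_{\omega\in\mathcal I_F}.$$
We have $\log Q=(\log p)/\ell+O(m\nu\log n)$, so the length is as claimed.

### 2.3 Correctness

Suppose codewords $c,c'$ give the same messages on a $d$-set $D\subseteq N\setminus F$. Put $x_j=v_j(c_j-c'_j)$. By (2),
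$$\|\alpha^\omega x_j\|<1/Q\qquad(j\in D,\ \omega\in\mathcal I_F).\tag{3}$$
The standard parity checks of the RS code give $\sum_{j\in N}P(\alpha_j)x_j=0$ whenever $\deg P<\nu-k$.

We prove $x_i=0$ for $i=1,\dots,h$ by induction. Assume $x_1=\dots=x_{i-1}=0$, and let
$$G(X)=\prod_{u\in N\setminus(D\cup\{1,\dots,i\})}(X-\alpha_u).$$
Its degree is $\nu-d-i$. For $0\le t<s_i$ we may therefore take $P=X^tG$. For each $\omega\in\mathcal I$ with $s_i\mid\omega_i$, this gives
$$\alpha^\omega\alpha_i^t\,G(\alpha_i)x_i=-\sum_{j\in D}\alpha^\omega\alpha_j^t\,G(\alpha_j)x_j.\tag{4}$$

Expand $\alpha^\omega\alpha_j^tG(\alpha_j)$ into at most $2^\nu$ signed monomials. Each has total degree at most $m\nu$, and in each the exponent of $\alpha_i$ is still $\omega_i$. Using $\alpha_u^m=a_u\le\Theta^m$, each becomes an integer of absolute value at most $W$ times some $\alpha^{\omega'}$ with $\omega'\in\mathcal I_F$. By (3) and (4),
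$$\|\alpha^\omega\alpha_i^t\,G(\alpha_i)x_i\|<\frac{d\,2^\nu W}{Q}\le\frac{p^{-1/\ell}}{\ell W}.$$
The monomials $\alpha^\omega\alpha_i^t$ run over all exponents in $\mathcal I$. Lemma 5 gives $G(\alpha_i)x_i=0$, so $x_i=0$. ∎

## 3. Theorem 2: reformulation and sufficiency

### 3.1 Conventions

Fix a nonprincipal ultrafilter $\mathcal U$ on the given set of primes. The ultraproduct $\mathbb F=\prod_p\mathbb F_p/\mathcal U$ is a field of characteristic zero. Its elements are sequences $(a_p)$, identified when they agree on a set in $\mathcal U$.

From now on objects may depend on $p$, assertions are meant for all $p$ in some set of $\mathcal U$, and limits are taken along $\mathcal U$. Implied constants are independent of $p$, but are absolute only when we say so. A bounded integer sequence is constant on a set of $\mathcal U$.

Regard $g_{tu}$ and $b_t$ as elements of $\mathbb F$, and let $K=\mathbb Q(g_{tu}:t\in T,u\in U)$. We will prove that, for every $\mathcal U$,
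$$\operatorname{ex}(i,D)=o(\log p)\iff(b_t)_{t\in T}\text{ is linearly independent over }K.\tag{5}$$

This implies Theorem 2. Condition 1 says that the left side holds for every $\mathcal U$. After clearing denominators, condition 2 says that the right side holds for every $\mathcal U$. Both statements use the fact that every infinite set of primes belongs to some nonprincipal ultrafilter.

### 3.2 Independence implies optimal repair

Assume the $b_t$ are independent over $K$, and fix $\varepsilon>0$. Let $\Lambda_m\subset\mathbb F$ be the additive group generated by the monomials of degree at most $m$ in the $g_{tu}$. It is free, and its rank is positive and bounded by a polynomial in $m$. So for some $m$, the ranks $r$ of $\Lambda_m$ and $r'$ of $\Lambda_{m+1}$ satisfy $r'\le(1+\varepsilon)r$.

Choose bases $e_1,\dots,e_r$ of $\Lambda_m$ and $f_1,\dots,f_{r'}$ of $\Lambda_{m+1}$. There is a fixed integer $W$ such that every $e_a$ and every $e_ag_{tu}$ is an integer combination of the $f$'s whose coefficients have absolute sum at most $W$.

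The $\ell=rs$ elements $e_ab_t$ are independent over $\mathbb Q$. Fix an integer $A\ge4$. Their combinations with coefficients in $\{0,\dots,A-1\}$ then form a set $\Gamma\subset\mathbb F_p$ of size $A^\ell$. Put $\delta=1/(6\ell A)$ and
$$\mathcal B=\{x\in\mathbb F_p:\ \|e_ab_tx\|<\delta\text{ for all }a,t\}.$$
For $x\in\mathcal B$ and $z\in\Gamma$ we have $\|zx\|<1/6$, so $|\sum_{z\in\Gamma}\exp(2\pi\mathrm i\,zx/p)|\ge|\Gamma|/2$. Parseval's identity gives $|\mathcal B|\le4p/A^\ell$.

Choose $\tau=\lceil\log p/(\ell\log A-2)\rceil$ independent uniform elements $y\in\mathbb F_p$. For a given $x\ne0$, the probability that $yx\in\mathcal B$ for all of them is at most $1/p$. So we can fix the $y$'s such that only $x=0$ has this property.

Helper $j$ sends $R_Q(yf_ac_j)$ for every chosen $y$ and every $a\le r'$, where $Q=kW/\delta$. Let $x$ be the difference of two codewords with the same messages. By (1) and (2),
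$$\|ye_ab_tx_i\|\le\|ye_ax_t\|+\sum_{u\in U}\|ye_ag_{tu}x_u\|<kW/Q=\delta.$$
Hence $yx_i\in\mathcal B$ for every chosen $y$, and $x_i=0$. The scheme is therefore correct.

Each helper sends $\tau r'\log Q$ bits, and
$$\lim\frac{\tau r'\log Q}{\log p}=\frac{r'\log(6\ell kWA)}{rs\log A-2}.$$
As $A\to\infty$, this tends to $r'/(rs)\le(1+\varepsilon)/s$. Since $\varepsilon$ was arbitrary, $\operatorname{ex}(i,D)=o(\log p)$. ∎

## 4. Theorem 2: necessity

### 4.1 Tools

Write $H$ for Shannon entropy and $X_S$ for a uniform random element of a set $S$. Random variables that are added or subtracted inside $H$ are taken independent. The Ruzsa distance is
$$\operatorname{dist}(X,Y)=H(X-Y)-\tfrac12H(X)-\tfrac12H(Y).$$
We use the following known facts about finitely supported random variables and finite nonempty sets in an abelian group.

**(T1)** (See [7].) We have $H(X-Y)\ge\max(H(X),H(Y))$ and
$$H(X-Z)\le H(X-Y)+H(Y-Z)-H(Y).$$
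Hence $\operatorname{dist}$ obeys the triangle inequality. Both $H(X-Y)-H(X)$ and $|H(X)-H(Y)|$ are at most $2\operatorname{dist}(X,Y)$.

**(T2)** (Green, Manners and Tao [7, Proposition 1.2].) If $\operatorname{dist}(X,X)\le\eta$, there is a set $S$ with $\operatorname{dist}(X_S,X)\le6\eta+1$ and $|S-S|\le4\cdot2^{12\eta}|S|$.

**(T3)** (Plünnecke and Ruzsa; see [15].)

* If $|S-S|\le\kappa|S|$, any sum of $r$ sets, each equal to $S$ or $-S$, has size at most $\kappa^r|S|$.
* If $|B-S|\le\kappa|S|$, then $B$ is covered by at most $\kappa$ translates of $S-S$.
* $|B|\,|A-A'|\le|A-B|\,|B-A'|$.

### 4.2 A repair scheme produces a field

Suppose $\operatorname{ex}(i,D)\le C$, where $1\le C=C(p)=o(\log p)$. Given $S\subseteq\mathbb F_p$, call a set *small* if it is covered by $2^{O(C)}$ translates of $S-S$. Put
$$\mathbb K=\{a\in\mathbb F:\ \text{the dilate }aS\text{ is small}\}.$$

**Proposition 6.** There is a set $S$ with
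$$\log|S|=(1-1/s)\log p+O(C),\qquad|S-S|\le2^{145sC}|S|,$$
such that $\mathbb K$ is a field containing every $g_{tu}$, and the $b_t$ are linearly independent over $\mathbb K$.

Since $K\subseteq\mathbb K$, this completes the proof of (5).

*Proof.* Put $L=\log p$ and $\Delta=sC\ge2$. Fix an optimal repair scheme, let $c$ be a uniform codeword, and let $Y_j=\mu_j(c_j)$.

**Step 1: the cut-set inequalities are nearly tight.** Let $T'\subset D$ be any $s$-set and $U'=D\setminus T'$. The symbol $c_i$ is independent of $Y_{U'}$ and is determined by $Y_D$. Hence
$$L=I(c_i;Y_{T'}\mid Y_{U'})\le\sum_{t\in T'}H(Y_t)-H(Y_{T'}\mid c_i,Y_{U'}).\tag{6}$$
So any $s$ of the numbers $\log M_j$ sum to at least $L$. Since $d-1\ge s$, averaging shows that any $d-1$ of them sum to at least $(d-1)L/s$. Therefore $\log M_j\le L/s+C$. Substituting in (6) gives
$$L/s-(s-1)C\le H(Y_j)\le\log M_j\le L/s+C,\qquad H(Y_T\mid c_i,Y_U)\le\Delta.\tag{7}$$

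**Step 2: the fibres of the message maps are close.** Independently for each $j$, choose a fibre of $\mu_j$ with probability proportional to its size. Let $X_j$ be uniform on that fibre. Entropies involving $X_j$ are computed with the fibres fixed, and $\mathbb E$ averages over the fibres. Thus $\mathbb EH(X_j)=L-H(Y_j)$.

If $V$ is uniform on $\mathbb F_p$ and independent of $Z$, then
$$H(\mu_j(V+Z)\mid V)=\mathbb E\,[H(X_j-Z)-H(X_j)].\tag{8}$$
Indeed, $V'=V+Z$ is uniform and independent of $Z$. With $Y=\mu_j(V')$,
$$H(Y\mid V)=H(V\mid Y)+H(Y)-L=H(V'-Z\mid Y)-H(V'\mid Y).$$

Fix $t\in T$ and $u\in U$. By (1), $c_t=V+g_{tu}c_u$, where $V$ is a uniformly distributed function of $(c_i,c_{U\setminus\{u\}})$. This tuple is independent of $c_u$. By (7) and (8),
$$\Delta\ge H(Y_t\mid c_i,c_{U\setminus\{u\}},Y_u)=\mathbb E\,[H(X_t-g_{tu}X_u)-H(X_t)].$$
Also $|\mathbb EH(X_t)-\mathbb EH(X_u)|\le\Delta$ by (7). Hence
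$$\mathbb E\operatorname{dist}(X_t,g_{tu}X_u)\le2\Delta.\tag{9}$$

**Step 3: choosing $S$.** Put $\iota=L-H(X_{u_0})$ and $M=M_{u_0}$. There are at most $M$ fibres, and each is chosen with probability $2^{-\iota}$. So $\Pr(\iota>\log M+x)\le2^{-x}$, which gives $\mathbb E(\iota-\log M)_+\le2$.

By (7), $\log M-\mathbb E\iota\le\Delta$ and $|\log M-L/s|\le\Delta$. Consequently
$$\mathbb E|\iota-L/s|\le2\Delta+4\le4\Delta.$$
Combining this with (9) for $(t_0,u_0)$, we can fix one fibre of $\mu_{u_0}$ whose uniform variable $X$ satisfies
$$\mathbb E\operatorname{dist}(X_{t_0},X)+|H(X)-(1-1/s)L|\le6\Delta.$$
The triangle inequality gives $\operatorname{dist}(X,X)\le12\Delta$. By (T2) and (T1), there is a set $S$ with both stated size bounds and with $\mathbb E\operatorname{dist}(X_{t_0},X_S)=O(C)$.

Now apply (9) and the triangle inequality, first with $g_{t_0u}=1$, then with $g_{tu_0}=1$, and finally with general $t,u$. We obtain
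$$\mathbb E\operatorname{dist}(X_j,X_S)=O(C)\quad(j\in D),\qquad\operatorname{dist}(X_S,g_{tu}X_S)=O(C).\tag{10}$$

**Step 4: $\mathbb K$ is a field containing the $g_{tu}$.** By (T3), a set $B$ is small if and only if $|B-S|\le2^{O(C)}|S|$. Sums and differences of small sets are small.

If $a\in\mathbb K$ and $B$ is small, then $aB$ is covered by $2^{O(C)}$ translates of $aS-aS$, so $aB$ is small. Thus $\mathbb K$ is a ring containing 1. It is a field because $|a^{-1}S-S|=|aS-S|$ for $a\ne0$.

Let $g=g_{tu}$. By (10), $H(X_S-gX_S)\le\log|S|+O(C)$. So this difference takes some value $x$ with probability at least $2^{-O(C)}/|S|$. Then $B=S\cap(gS+x)$ has size at least $2^{-O(C)}|S|$. By (T3),
$$|gS-S|\le\frac{|gS-B|\,|B-S|}{|B|}\le\frac{|S-S|^2}{|B|}\le2^{O(C)}|S|.$$
Hence $g\in\mathbb K$.

**Step 5: independence.** Suppose some $b_{t_1}$ is a $\mathbb K$-linear combination of the other $b_t$. Averaging over shifts $x_t\in\mathbb F_p$, we can choose them so that
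$$\mathcal E=\{e\in\mathbb F_p:\ b_te\in S+x_t\text{ for all }t\ne t_1\}$$
has size at least $p(|S|/p)^{s-1}=2^{L/s-O(C)}$. The set $b_t\mathcal E$ is small for $t\ne t_1$ by definition. By the assumed dependence and Step 4, it is also small for $t=t_1$.

Let $E$ be uniform on $\mathcal E$ and independent of $c$. Add to $c$ the codeword that equals $E$ at $i$ and vanishes on $U$. The messages from $U$ do not change, and the message from $t\in T$ becomes $\mu_t(c_t+b_tE)$. Since the scheme recovers $c_i+E$, these messages and $c$ determine $E$. By (8), (T1) and (10),
$$\begin{aligned}
H(E)&\le\sum_{t\in T}H(\mu_t(c_t+b_tE)\mid c_t)=\sum_{t\in T}\mathbb E\,[H(X_t-b_tE)-H(X_t)]\\
&\le\sum_{t\in T}\Big(2\,\mathbb E\operatorname{dist}(X_t,X_S)+\log\frac{|S-b_t\mathcal E|}{|S|}\Big)=O(C).
\end{aligned}$$
But $H(E)\ge L/s-O(C)$ and $C=o(L)$. This is a contradiction. ∎

### 4.3 Proof of Corollary 3

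For an RS code, Lagrange interpolation shows that the coefficients in (1) are cross-ratios:
$$g_{tu}=\frac{(\alpha_t-\alpha_{u_0})(\alpha_{t_0}-\alpha_u)}{(\alpha_t-\alpha_u)(\alpha_{t_0}-\alpha_{u_0})}.\tag{11}$$
The same formula with $u=i$ gives $b_t$.

Suppose the $\alpha_j\in\mathbb F$ are algebraically independent over $\mathbb Q$. Then $\alpha_i$ is transcendental over $\mathbb Q(\alpha_j:j\in D)$, a field containing $K$. By uniqueness of partial fractions, the $b_t$ are independent over this field. So (5) gives $\operatorname{ex}_d=o(\log p)$.

(a) Enumerate the nonzero integer polynomials in $n$ variables as $P_1,P_2,\dots$. We claim that there is an $r$ such that $p\ge r$ and $(P_1\cdots P_r)(\alpha)\ne0$ imply $\operatorname{ex}_d\le\varepsilon\log p$. Otherwise a sequence of counterexamples with $r\to\infty$ would have algebraically independent points in $\mathbb F$, contradicting the previous paragraph. The fixed polynomial $P_1\cdots P_r$ vanishes on an $O(1/p)$ fraction of $\mathbb F_p^n$.

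(b) Fix a nonzero integer polynomial $P$. For large $m$, its monomials evaluate to distinct powers of $2^m$, and the largest term dominates. Thus $0<|P(\alpha)|<2^{m^{n+1}}\le p$ as an integer. So the points are algebraically independent in $\mathbb F$ for every $\mathcal U$.

(c) The $s\ge2$ numbers $b_t$ are rational, hence dependent, for every $\mathcal U$. By (5), no subsequence has $\operatorname{ex}(i,D)/\log p\to0$. ∎

## 5. Proof of Theorem 4

We need two more known results. In both, $\kappa\ge2$ and $|A+A|\le\kappa|A|$.

**(T4)** (Green and Ruzsa [8].) In any abelian group, $A$ is contained in a set $G_0+P$ of size $O_\kappa(|A|)$, where $G_0$ is a finite subgroup and $P$ is a generalized arithmetic progression of rank $O_\kappa(1)$.

**(T5)** (Manners [11, Theorem 1.5].) If $A\subset\mathbb Z^\rho$, then some subset of $A$ of size $\Omega_\kappa(|A|)$ has affine dimension at most an absolute constant times $\log\kappa$.

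**Lemma 7.** If $C$ is constant in Proposition 6, then $[\mathbb K:\mathbb Q]\le\gamma_0sC$ for an absolute constant $\gamma_0$.

*Proof.* We have $|S|\to\infty$ and $|S|=o(p)$. By (T3), $|S+S|\le2^{290sC}|S|$. Translating $S$ does not change $\mathbb K$, so assume $0\in S$.

**Step 1: a lattice model.** Given a norm $|\cdot|_*$ on $\mathbb R^\rho$ and a homomorphism $\pi:\mathbb Z^\rho\to\mathbb F_p$, put
$$B_t=\{z\in\mathbb Z^\rho:|z|_*\le t\},\qquad P_t=\pi(B_t).$$
Call this a *model* if $\rho$ is independent of $p$, $S\subseteq P_1$, and $|P_1|=O(|S|)$. By the usual volume packing bound, $B_t$ is covered by $(2t+1)^\rho$ lattice translates of $B_1$. So in any model, $|P_t|=O(|S|)$ for each fixed $t$.

A model exists by (T4). The subgroup there is trivial because $|S|=o(p)$. We have $S\subseteq P-P$, and $P-P$ is the image of a symmetric box and is covered by $2^\rho$ translates of $P$. Choose a model with $\rho$ minimal.

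We claim that $\pi$ is injective on $B_t$ for every fixed $t$. Otherwise, for some fixed $t$, the ball $B_t$ contains a nonzero kernel vector $mz$, with $z$ primitive and $m\ge1$.

If $\pi(z)\ne0$, then $p\mid m$, so $P_t=\mathbb F_p$. This is impossible. Hence $\pi$ factors through $\mathbb Z^\rho/\mathbb Zz\cong\mathbb Z^{\rho-1}$. Give $\mathbb R^\rho/\mathbb Rz$ the quotient norm. Each lattice point of quotient norm at most 1 lifts to $B_{1+t}$. The image of the new unit ball therefore lies between $P_1$ and $P_{1+t}$. This is a model of smaller rank, which proves the claim.

**Step 2: short vectors lie in a small subspace.** By injectivity, $S$ lifts to a subset of $B_1$ with the same doubling constant. By (T5), this lift has a subset $S'$ of size $\Omega(|S|)$ lying in a translate of a real subspace $\mathcal V$ of dimension
$$r\le\gamma_0sC,$$
where $\gamma_0$ is absolute.

Every lattice vector $z$ with $|z|_*=o(1)$ lies in $\mathcal V$. Otherwise the sets $S'+jz$, for $0\le j\le1/|z|_*$, would be disjoint subsets of $B_2$. This contradicts $|B_2|=|P_2|=O(|S|)$.

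Let $v$ be a shortest nonzero lattice vector and $\lambda=|v|_*$. Since $|S|\le|B_1|\le(2/\lambda+1)^\rho$, we have $\lambda=o(1)$. By injectivity, $\pi(v)\ne0$.

**Step 3: elements of $\mathbb K$ give short vectors.** We show that for each $a\in\mathbb K$ there are a bounded integer $q\ge1$ and a lattice vector $z$ with
$$\pi(z)=qa\,\pi(v),\qquad|z|_*=O(\lambda).\tag{12}$$

The set $P_1$ is small, since $P_1-S\subseteq P_2$. So $aP_1$ is covered by $O(1)$ translates of $S-S\subseteq P_2$. Hence there is a set $I$ of $\Omega(1/\lambda)$ integers $j\in[0,1/\lambda]$ for which the elements $ja\pi(v)$ lie in one translate of $P_2$. With $J=I-I$,
$$ja\,\pi(v)\in P_4\qquad(j\in J).$$
Put $M=\max J$ and $q=\gcd J$. Then $|I|-1\le M\le1/\lambda$, and $q\le M/(|I|-1)=O(1)$.

Consider the Cayley graph of $q\mathbb Z/M\mathbb Z$ generated by $J$. It is connected and has at most $M$ vertices. Each closed neighbourhood has at least $|I|-1=\Omega(M)$ vertices. Along a shortest path, the closed neighbourhoods of every third vertex are disjoint, so the diameter is $O(1)$.

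After correcting by $O(1)$ copies of $\pm M\in J$, every multiple of $q$ in $[0,M]$ is thus a sum of $O(1)$ elements of $J$. So for some fixed $t$ there are $w_j\in B_t$ with
$$\pi(w_j)=jqa\,\pi(v)\qquad(1\le j\le M/q).$$
Injectivity on $B_{2t}$ gives $w_{j+1}=w_j+w_1$, so $w_j=jw_1$. Therefore $|w_1|_*\le tq/M=O(\lambda)$, and $z=w_1$ satisfies (12).

**Step 4: counting.** Take any $a_0,\dots,a_r\in\mathbb K$, with $q_j,z_j$ as in (12). By Step 2, every $z_j$ lies in $\mathcal V$.

Consider the $(R+1)^{r+1}$ sums $\sum_jn_jz_j$ with integers $0\le n_j\le R$. They are lattice points in $\mathcal V$ of norm $O(R\lambda)$. Distinct lattice points are at least $\lambda$ apart, so the sums take $O(R^r)$ values, with a constant independent of $R$ and $p$.

For a large fixed $R$, two of the sums coincide. Applying $\pi$ and dividing by $\pi(v)$ gives a nontrivial relation among the $a_j$ with bounded integer coefficients. Thus any $r+1$ elements of $\mathbb K$ are dependent over $\mathbb Q$. ∎

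*Proof of Theorem 4.* The upper bound is Theorem 1 with $h=1$, $m=s$ and $N=D\cup\{i\}$, summed over the $d$ helpers.

For the lower bound, let $C\ge1$ be a constant, and suppose that RS codes with $\operatorname{ex}_d\le C$ exist for infinitely many primes. Let $\xi_j$ be the image of $\alpha_j\in\mathbb F$ under the Möbius map sending $\alpha_1,\alpha_2,\alpha_3$ to $\infty,0,1$.

For each $i\in\{4,\dots,d+1\}$, apply Proposition 6 to node $i$ with
$$D=[d+1]\setminus\{i\},\qquad u_0=1,\qquad t_0=2,\qquad 3\in U.$$
This choice is possible because $k\ge3$. Call the resulting field $\mathbb K_i$. Cross-ratios are invariant under Möbius maps, so (11) becomes
$$g_{tu}=\frac{\xi_u}{\xi_u-\xi_t}\quad(u\ne1),\qquad b_t=\frac{\xi_i}{\xi_i-\xi_t}.$$

Taking $u=3$ shows that $\xi_t\in\mathbb K_i$ for all $t\in T$. Taking any $t\ne2$ then shows that $\xi_u\in\mathbb K_i$ for all $u\in U\setminus\{1\}$. The $s$ elements $b_t$ lie in $\mathbb K_i(\xi_i)$ and are independent over $\mathbb K_i$. So $\xi_i$ has degree at least $s$ over $\mathbb K_i$, and hence over its subfield $\mathbb Q(\xi_4,\dots,\xi_{i-1})$.

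The tower law and Lemma 7 now give
$$s^{d-3}\le[\mathbb Q(\xi_4,\dots,\xi_d):\mathbb Q]\le[\mathbb K_{d+1}:\mathbb Q]\le\gamma_0sC.\tag{13}$$
Taking $C=\liminf\operatorname{ex}^*(p)+1$ proves the lower bound, with $\gamma=1/\gamma_0$.

For the last assertion, fix $C\ge1$. There is a nonzero integer polynomial $P$ such that, for all large $p$, $\operatorname{ex}_d\le C$ forces $P(\xi_4)=0$ in $\mathbb F_p$. Otherwise, as in the proof of Corollary 3(a), we could choose codes with $\operatorname{ex}_d\le C$ for which $\xi_4\in\mathbb F$ is transcendental, contradicting (13). Given $\alpha_1,\alpha_2,\alpha_3$, the equation $P(\xi_4)=0$ leaves at most $\deg P$ choices for $\alpha_4$. ∎
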